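# Exact minimisers and second-order asymptotics for edge isoperimetry in integer lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barber and Erde found the leading term of the edge-isoperimetric profile of every Cayley graph on $\mathbb Z^d$. They asked whether the lattice points of the dilated zonotope $tZ$ are exactly optimal for infinitely many $t$. We prove that they are exactly optimal for all sufficiently large integers $t$. We also determine the second term of the profile for every Cayley graph on $\mathbb Z^d$, $d\ge2$. It has order $n^{1-2/d}$ and an explicit periodic coefficient.

## 1. Introduction

Let $d\ge2$, and let $U=\{u_1,\dots,u_k\}$ be a set of nonzero vectors generating $\mathbb Z^d$ as a group. For finite $S\subset\mathbb Z^d$ put
$$\partial_iS=|\{x\in S:x+u_i\notin S\}|,\qquad \partial S=\sum_i\partial_iS,\qquad \partial^*(n)=\min_{|S|=n}\partial S .$$
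Call $S$ *optimal* if $\partial S=\partial^*(|S|)$. Let $Z=\sum_i[0,u_i]$ and $V=\operatorname{vol}Z$.

### Previous results

Barber and Erde [1] proved that $\partial^*(n)=(1+o(1))\,dV^{1/d}n^{1-1/d}$. Their Question 2 asks whether $tZ\cap\mathbb Z^d$ is optimal for infinitely many integers $t$.

Barber, Erde, Keevash and Roberts [2] proved qualitative stability for this problem and asked for tighter estimates. For symmetric generating sets, in any group of polynomial growth, Mukherjee [12] recently obtained a power saving. On $\mathbb Z^d$ the main theorem there gives relative error $O(n^{-1/(8d^2)})$, with a refinement of the exponent depending on the nilpotency class. That paper also shows that a set with relative deficit $\delta$ differs from a discrete zonotope in $O(n(\delta+n^{-1/(2d)})^{1/2})$ points.

Exact results were known for particular graphs: the standard grid [4], the triangular lattice [10], $(\mathbb Z^2,\ell_\infty)$ [6], and a 12-regular planar lattice [15]. Strachan and Swanepoel [15] show that nested optimal sets need not exist. They also record that the problem for $(\mathbb Z^d,\ell_\infty)$, which motivated [1], is open for $d\ge3$.

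### New results

The first theorem answers the edge part of Question 2 of [1], for every $U$.

**Theorem 1.** For every $K$ there is $t_0=t_0(U,K)$ such that the following hold for all integers $t\ge t_0$.

1. If $P\in\mathbb Z[x]$ has leading term $Vx^d$ and its other coefficients are at most $K$ in absolute value, then $\partial^*(P(t))\ge P'(t)$.
2. If $t_1,\dots,t_k$ are integers with $|t_i-t|\le K$, then $\mathbb Z^d\cap\sum_it_i[0,u_i]$ is optimal. In particular, $tZ\cap\mathbb Z^d$ is optimal.
3. $\partial^*(Vt^d)=dVt^{d-1}$.

The second theorem treats all large $n$. For a facet $F$ of $Z$, let $\Lambda_F$ be the lattice generated by the $u_i$ parallel to $F$. Define the positive integers
$$a_F=\frac{\operatorname{vol}_{d-1}F}{\operatorname{covol}\Lambda_F},\qquad a=\min_Fa_F,\qquad g=\gcd_F a_F .$$
Put $p=\frac{d-2}{d-1}$. With the convention $0^0=0$, define
$$\psi_b(x)=(d-1)(b^{1-p}x^p-x)\qquad(0\le x\le b),$$
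$$\Phi(z)=\min\{\psi_a(x):0\le x\le a,\ x-z\in g\mathbb Z\},$$
$$W(t)=dVt^{d-1}+\Phi(dVt)\,t^{d-2}.$$

**Theorem 2.** There is $C=C(U)$ such that for all large $n$, with $t=(n/V)^{1/d}$,
$$W(t-C/t)\le\partial^*(n)\le W(t+C/t).$$

For $d=2$ we have $W(t)=g\lceil 2Vt/g\rceil$. Hence
$$\partial^*(n)=g\big\lceil 2\sqrt{Vn}/g\big\rceil\quad\text{for all but }O(\sqrt N)\text{ integers }n\le N.$$
For $d\ge3$, the function $\Phi$ is Hölder continuous with exponent $p$, so
$$\partial^*(n)=dVt^{d-1}+\Phi(dVt)\,t^{d-2}+O(t^{d-2-p}).\tag{1}$$
The error term in (1) cannot be improved in general (Remark 13). Since $\Phi$ is positive off $g\mathbb Z$, the bound $O(n^{1-2/d})$ for the error in the Barber–Erde theorem is best possible for every $U$.

Both proofs use the following inequality and stability estimate.

**Theorem 3.** There is $C=C(U)$ such that every $S\subset\mathbb Z^d$ with $|S|=n\ge1$ satisfies the following.

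1. $\partial S\ge dV^{1/d}(n-Cn^{1-2/d})_+^{1-1/d}$. This also holds for $d=1$.
2. If $\partial S\le(1+\delta)dV^{1/d}n^{1-1/d}$ with $\delta\ge0$, then for some $\xi\in\mathbb R^d$,
$$\big|S\,\triangle\,\big(\mathbb Z^d\cap(\xi+(n/V)^{1/d}Z)\big)\big|\le Cn(\sqrt\delta+n^{-1/d}).$$

**Example.** In $(\mathbb Z^3,\ell_\infty)$, keep one generator from each pair $\pm u$, which halves $\partial$. The facet normals have types $(1,0,0),(1,1,0),(1,1,1),(1,1,2)$. There are $3,6,4,12$ opposite pairs of these types, with $a_F=7,7,3,1$ and lattice widths $9,12,15,22$. So $V=379$ and $a=g=1$. For the full graph and large integers $t$,
$$\partial^*(379t^3+87t^2+13t+1)=2(1137t^2+174t+13).$$
For general $n=379t^3$ we get $\partial^*(n)=2274t^2+4(\sqrt\theta-\theta)t+O(\sqrt t)$, where $\theta$ is the fractional part of $1137t$.

**Methods.** We smooth $S$ with a box spline [5] and apply the quantitative Wulff inequality, which was used for lattice problems in [2, 7, 12]. Shephard's tiling [14] then cuts a near-optimal set into subsets of standard cubes. Whatever lies outside the cubes is peeled off in layers parallel to the facets.

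## 2. Conventions and quoted results

Constants $C,c>0$ and implied constants depend only on $U$, and on $K$ where such a parameter is present. For a finite nonempty set $S$ define
$$r(S)=(|S|/V)^{1/d},\qquad D(S)=\partial S-dVr(S)^{d-1},\qquad \rho(S)=\big(1+D(S)_+\,r(S)^{3-d}\big)^{1/2}.$$
A *$u$-line* is a coset of $\mathbb Zu$. A *run* of $S$ is a maximal interval of $S$ on a line. Thus $\partial_iS$ counts the runs on $u_i$-lines, and it is unchanged if $u_i$ is replaced by $-u_i$. Lines belonging to different indices $i$ are counted separately.

We use the following known results.

**(A) Quantitative Wulff inequality** [9, Theorem 1.1]. Let $\operatorname{Per}(E)=\int_{\partial E}\frac12\sum_i|u_i\cdot\nu|$, taken over the reduced boundary. The integrand is the support function of the centred translate of $Z$. If $E$ has finite perimeter and volume $Vr^d>0$, then
$$\operatorname{Per}(E)\ge dVr^{d-1}\Big(1+c\inf_\xi\big(\operatorname{vol}(E\triangle(\xi+rZ))/\operatorname{vol}E\big)^2\Big).$$

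**(B) Minkowski's first inequality** [13]. Let $\nu_F$ be the outer unit normal of the facet $F$. Every convex body $E$ satisfies
$$\sum_F\operatorname{vol}_{d-1}(F)\max_{x\in E}x\cdot\nu_F\ge dV^{1-1/d}(\operatorname{vol}E)^{1/d}.$$

**(C) The formulas of Shephard and Stanley** [3, Chapter 9]. For positive integers $t_i$,
$$\Big|\mathbb Z^d\cap\sum_it_i[0,u_i]\Big|=\mathcal E(t_1,\dots,t_k):=\sum_Im(I)\prod_{i\in I}t_i .$$
Here $I$ ranges over the index sets of linearly independent subsets of $U$, and $m(I)$ is the gcd of the maximal minors of $(u_i)_{i\in I}$, with $m(\emptyset)=1$. The part of degree $d$ is the volume of the zonotope.

**(D) Projection sums** ([4]; [11, Theorem 1, Lemma 1 and §2]). For $X\subset\mathbb Z^e$, let $\sigma(X)$ be the sum of the sizes of its $e$ projections to the coordinate hyperplanes. Let $\sigma_e(m)=\min_{|X|=m}\sigma(X)$. For $m\ge1$ we have $\sigma_1(m)=1$ and $\sigma_e(m)\ge em^{1-1/e}$. For $e\ge2$ we have $\sigma_e(m)\ge\sigma_{e-1}(m)$.

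Write $m=(M+1)^iM^{e-i}+R$ with $0\le i<e$ and $0\le R<(M+1)^iM^{e-1-i}$. Then
$$\sigma_e(m)=\frac{d}{dx}\big[(x+1)^ix^{e-i}\big]_{x=M}+\sigma_{e-1}(R).$$

**(E) Monotonicity** [1, §3.1]. The function $\partial^*$ is nondecreasing.

Choose $d$ independent generators and identify each coset of the lattice they generate with $\mathbb Z^d$. Translating the resulting parts of $S$ so that they are disjoint shows that, in every dimension $d\ge1$,
$$\partial S\ge\sigma_d(|S|).\tag{2}$$

## 3. Smoothing and the proof of Theorem 3

Let $Q=[0,1)^d$. For any $S\subset\mathbb Z^d$ define
$$f_S(x)=\int_{[0,1]^k}\mathbf 1_{S+Q}\Big(x-\sum_i\lambda_iu_i\Big)\,d\lambda .$$
Let $\pi_i$ be the convolution of the uniform probability measures on the segments $[0,u_j]$, $j\ne i$. Then
$$u_i\cdot\nabla f_S=(\mathbf 1_{S+Q}-\mathbf 1_{S+u_i+Q})*\pi_i.\tag{3}$$
In particular $f_S$ is Lipschitz.

Suppose $|S|=n$. For $0<\theta<1$ put $E_\theta=\{f_S>\theta\}$ and $\mu(\theta)=\operatorname{vol}E_\theta$. By (3) and the coarea formula,
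$$\partial S\ge\tfrac12\sum_i\|u_i\cdot\nabla f_S\|_1=\int_0^1\operatorname{Per}(E_\theta)\,d\theta.\tag{4}$$

If $f_S(x)\ne\mathbf 1_{S+Q}(x)$, then both $S$ and $\mathbb Z^d\setminus S$ have points within bounded distance of $x$. Since $U$ generates $\mathbb Z^d$, there is then a boundary edge within bounded distance of $x$. So $f_S=\mathbf 1_{S+Q}$ outside a set of measure $O(\partial S)$, and
$$\operatorname{vol}(E_\theta\triangle(S+Q))=O(\partial S).\tag{5}$$

Also $\int_0^1\mu=\int f_S=n$ exactly. Apply the inequality $(1+x)^\alpha\ge1+\alpha x-x^2$, valid for $x\ge-1$ and $0<\alpha\le1$, with $x=\mu(\theta)/n-1$. The linear term integrates to zero, so
$$\int_0^1\mu(\theta)^\alpha\,d\theta\ge n^\alpha\big(1-C(\partial S/n)^2\big).\tag{6}$$

**Proof of Theorem 3.** For part 1 we may assume $\partial S<dV^{1/d}n^{1-1/d}$. If $d\ge2$, then (4), (A) and (6) give
$$\partial S\ge dV^{1/d}n^{1-1/d}(1-Cn^{-2/d}),$$
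which is the claim after enlarging $C$. If $d=1$ and $n$ is large, then $f_S$ attains the value $1$, so (4) gives $\partial S\ge\sum_i|u_i|=V$. For bounded $n$ the claim is trivial once $C$ is large.

For part 2 put $s=r(S)$. We may assume that $s$ is large and $\delta\le1$. By (4) and (6), some $\theta$ satisfies
$$\operatorname{Per}(E_\theta)-dV^{1/d}\mu(\theta)^{1-1/d}\le C(\delta+s^{-2})s^{d-1}.$$
By (A) and (5), the set $S+Q$ differs from a translate of $sZ$ in volume $O((\sqrt\delta+1/s)s^d)$. Passing to lattice points costs a further $O(s^{d-1})$. ∎

In the notation of Section 2, with $s=r(S)$, Theorem 3 gives
$$D(S)\ge-Cs^{d-3},\qquad \min_\xi\big|S\triangle(\mathbb Z^d\cap(\xi+sZ))\big|=O(\rho(S)s^{d-1}).\tag{7}$$

## 4. Cubes and layers

### 4.1 Cutting a zonotope into cubes

This subsection is also valid for $d=1$. Call $\xi\in\mathbb R^d$ *generic* if $\xi+H$ contains no lattice point for any hyperplane $H$ spanned by generators. For generic $\xi$ and a positive integer $T$, put
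$$Y=Y(\xi,T)=\mathbb Z^d\cap(\xi+TZ).$$

Call $I$ a *basis* if $(u_i)_{i\in I}$ is a basis of $\mathbb R^d$. Choose $\omega\in\mathbb R^k$ so that, for every basis $I$, the vector $y_I$ defined by $y_I\cdot u_i=\omega_i$ $(i\in I)$ satisfies $y_I\cdot u_j\ne\omega_j$ for $j\notin I$. Define the open *tile*
$$\Pi_I=\sum_{j:\ y_I\cdot u_j>\omega_j}u_j+\sum_{i\in I}(0,1)u_i\subset Z.$$

Let $I\ne I'$. Take $x\in\Pi_I$ and $x'\in\Pi_{I'}$, with coefficients $\lambda_i$ and $\lambda_i'$ as in this definition. Then
$$(y_I-y_{I'})\cdot(x-x')=\sum_i(\lambda_i-\lambda_i')\big((y_I\cdot u_i-\omega_i)-(y_{I'}\cdot u_i-\omega_i)\big)>0,$$
because every term is nonnegative and those with $i\in I\setminus I'$ are positive. So the tiles are disjoint, and by the volume formula (C) their closures cover $Z$. Moreover, if $i\in I\cap I'$, then $(y_I-y_{I'})\cdot u_i=0$, so $x-x'$ is not parallel to $u_i$.

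The lattice points of $\xi+T\Pi_I$ split into $|\det(u_i)_{i\in I}|$ *cubes*
$$B=\Big\{b+\sum_{i\in I}m_iu_i:m_i\in\{0,\dots,T-1\}\Big\},$$
one in each coset of the lattice generated by $(u_i)_{i\in I}$. Thus $Y$ is partitioned into $V$ cubes, and a $u_i$-line meets at most one cube whose basis contains $i$. Computing $\sigma$ in the coordinates of each cube, we obtain
$$\partial X\ge\sum_B\sigma(X\cap B)\qquad\text{for all }X\subset Y.\tag{8}$$

The set $Y+\{0,u_i\}$ consists of the lattice points of $\xi+TZ+[0,u_i]$. By the same tiling argument, their number equals the volume of this zonotope. Hence (C) gives
$$|Y|=VT^d,\qquad \partial Y=dVT^{d-1}.\tag{9}$$
Every $u_i$-line meeting $Y$ meets it in an interval of at least $T$ points. So exactly $dVT^{d-1}$ lines meet $Y$.

### 4.2 Layers

For a facet $F$, let $\bar F$ be the opposite facet, and put
$$\varphi_F(x)=\operatorname{covol}(\Lambda_F)\,x\cdot\nu_F,\qquad h_F=\max_Z\varphi_F.$$
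Up to sign, $\varphi_F(x)$ is the determinant of $x$ and a basis of $\Lambda_F$. So $\varphi_F$ is integral on $\mathbb Z^d$, and
$$dV=\sum_Fa_Fh_F\in g\mathbb Z.\tag{10}$$

An *$F$-layer* is a coset of $\Lambda_F$ in $\mathbb Z^d$. If $\Lambda_F$ has index $\kappa$ in $\mathbb Z^d\cap\ker\varphi_F$, then $\varphi_F(\mathbb Z^d)=\kappa\mathbb Z$, and each value is taken on exactly $\kappa$ layers.

For a finite subset $A$ of an $F$-layer put $\partial^FA=\sum_{u_i\parallel F}\partial_iA$. This is the edge boundary in a Cayley graph on $\Lambda_F\cong\mathbb Z^{d-1}$ whose zonotope has volume $a_F$. By (2) and Theorem 3, if $y=|A|\ge1$ then
$$\partial^FA\ge\sigma_{d-1}(y)\ge(d-1)y^p,\tag{11}$$
$$\partial^FA\ge(d-1)a_F^{1-p}(y')^p,\qquad\text{where }y'=(y-Cy^{1-2/(d-1)})_+.\tag{12}$$

Let $U_F^+$ list the generators not parallel to $F$, with signs changed so that $\varphi_F>0$ on them. For $F$-layers write $L\preceq L'$ if $L'$ is obtained from $L$ by adding a nonnegative integer combination of $U_F^+$. Then
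$$\varphi_F(L')-\varphi_F(L)\ge C\quad\Longrightarrow\quad L\preceq L'.\tag{13}$$
To see this, fix $v\in U_F^+$. The group $\mathbb Z^d/(\Lambda_F+\mathbb Zv)$ is finite, so $U_F^+$ generates it as a semigroup. Hence every element of $\mathbb Z^d/\Lambda_F$ is one of finitely many nonnegative combinations plus an integer multiple of $v$. That multiple is nonnegative when $\varphi_F$ is large.

An $F$-layer is *exposed* for $X$ if it is $\preceq$-maximal among the layers meeting $X$. For example, a layer that maximises $\varphi_F$ among those meeting $X$ is exposed.

**Lemma 4 (peeling).** Let $L$ be an exposed $F$-layer for $X$, let $A=X\cap L$, and let $A'\subset A$. Then
$$\partial X-\partial\big((X\setminus A)\cup A'\big)\ge\partial^FA-\partial^FA'.$$

*Proof.* Let $X_0=X\setminus A$. For $u\in U_F^+$, count runs by their first points. No $x\in X_0$ has $x-u\in L$, since $L$ is exposed. Therefore
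$$\partial(X_0\cup A')=\partial X_0+\partial^FA'+|\{(x,u)\in A'\times U_F^+:x-u\notin X_0\}|.$$
The last term is monotone in $A'$. ∎

Given $Y=Y(\xi,T)$ with $T$ large, the *$F$-depth* of a point $x$ is $Th_F-\varphi_F(x-\xi)$. The depth of an $F$-layer means its $F$-depth. The set $Y$ consists of the lattice points all of whose depths are positive. A *slice* of a cube is a subset obtained by fixing one coordinate.

**Lemma 5.** Let $L$ be an $F$-layer.

1. If $L$ has depth in $(0,T)$, then it contains exactly $a_F$ slices of cubes.
2. Suppose $L$ has depth in $(0,R]$, where $1\le R\le cT$. Then $L\cap Y$ lies in a translate of $(T+CR)F$. Also, the affine hull of $L$ contains a translate of $(T-CR)F$ whose points have $G$-depth greater than $R$ for every facet $G\ne F$. Both translates contain $a_FT^{d-1}+O(RT^{d-2})$ points of $L$.

*Proof.* (1) A scaled tile with a slice in $L$ has $d-1$ edge directions parallel to $F$. The depths of its vertices are multiples of $T$, so it has a facet in $\xi+TF$. The tile facets lying in $\xi+TF$ tile it. Each corresponding tile meets the affine hull of $L$ in a translate of its facet. This translate is a parallelepiped spanned by vectors of $\Lambda_F$, with no point of $L$ on its relative boundary. So these tiles contain exactly $a_FT^{d-1}$ points of $L$, and those points form complete slices.

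(2) Let $x_F$ be the centre of $F$, and put $\gamma_G=h_G-\varphi_G(x_F)>0$ for $G\ne F$. Choose $o$ in the affine hull of $L$ within $O(R)$ of $\xi+Tx_F$. For $v$ parallel to $F$, the $G$-depth of $o+v$ is $T\gamma_G-\varphi_G(v)+O(R)$. Now use
$$\lambda(F-x_F)=\{v\parallel F:\varphi_G(v)\le\lambda\gamma_G\text{ for all }G\ne F\}.\qquad∎$$

### 4.3 Near-optimal sets

**Lemma 6.** Let $s=r(X)$ be large and $D(X)\le Ks^{d-2}$, so that $\rho=\rho(X)=O(\sqrt s)$. There is $Y=Y(\xi,T)$ with $T=s+O(\rho)$ and the following properties.

- **(a)** $|X\triangle Y|=O(\rho s^{d-1})$.
- **(b)** All but $O(\rho s^{d-2})$ of the $u_i$-lines meeting $X\cup Y$ are *good*, meaning that they meet $X$ in a single run containing at least $T/2$ points of $Y$.
- **(c)** Every layer of negative depth contains at most $s^{d-1}/4$ points of $X$.

*Proof.* First we show that (a) implies (b) whenever $T=s+O(\rho)$. By (a), all but $O(\rho s^{d-2})$ of the $dVT^{d-1}$ lines meeting $Y$ contain at least $T/2$ points of $X\cap Y$. Each of these lines carries a run of $X$. The total number of runs is $\partial X\le dVT^{d-1}+O(\rho s^{d-2})$. So there are only $O(\rho s^{d-2})$ further runs, which gives (b).

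By (7), some $Y_0=Y(\xi_0,\lceil s\rceil)$ satisfies (a), and hence (b). Suppose an $F$-layer of depth $-h<0$ relative to $Y_0$ contains more than $s^{d-1}/4$ points of $X$. Fix $u\in U_F^+$. These points lie on distinct $u$-lines, at least $s^{d-1}/8$ of which are good. Each of these good lines contains at least $h/\varphi_F(u)$ points of $X\setminus Y_0$. By (a), $h=O(\rho)$.

Now enlarge the zonotope about its centre, increasing its scale by $\lceil C\rho\rceil$, and perturb the translation to make it generic. This achieves (c) and preserves (a). ∎

## 5. Proof of Theorem 1

**Lemma 7.** For all positive integers $e,K$, the following holds for every sufficiently large integer $t$. Let $(e_j,m_j)$ be a finite family of pairs of positive integers such that
$$e_j\le e,\qquad m_j\le(t+K)^{e_j},\qquad \sum_{j:\,e_j=i}m_j\le Kt^i\quad(1\le i\le e).$$
Let $P\in\mathbb Z[x]$ have degree at most $e$ and coefficients at most $K$ in absolute value. If $\sum_jm_j\ge P(t)$, then $\sum_j\sigma_{e_j}(m_j)\ge P'(t)$.

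*Proof.* We use induction on $e$. Let $b$ be the coefficient of $x^e$ in $P$. If $e=1$, the family must have at least $b$ members when $t$ is large, and this is the claim.

Let $e\ge2$, and suppose that $\sum_j\sigma_{e_j}(m_j)<P'(t)$. For the pairs with $e_j=e$ put $x_j=m_j/(t+K)^e\in(0,1]$. The hypotheses and (D) give
$$b-O(1/t)\le\sum x_j\le\sum x_j^{1-1/e}\le b+O(1/t).$$
Call such a pair *large* if $x_j\ge\frac12$, and *small* otherwise. The function $x^{1-1/e}-x$ is at least $c(1-x)$ on $[\frac12,1]$ and at least $cx^{1-1/e}$ on $[0,\frac12]$. Therefore
$$\sum_{\text{large}}(1-x_j)=O(1/t),\qquad \sum_{\text{small}}x_j\le\Big(\sum_{\text{small}}x_j^{1-1/e}\Big)^{e/(e-1)}=o(1/t).$$
So there are exactly $b$ large pairs, each with $m_j=t^e+O(t^{e-1})$. The small pairs have total size at most $t^{e-1}$.

By the recursion in (D), for each large pair there is a monic $P_j\in\mathbb Z[x]$ of degree $e$, with bounded coefficients, such that
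$$m_j=P_j(t)+R_j,\qquad \sigma_e(m_j)=P_j'(t)+\sigma_{e-1}(R_j),\qquad 0\le R_j\le(t+O(1))^{e-1}.$$
Replace each large pair by $(e-1,R_j)$, omitting it if $R_j=0$. Replace each small pair by $(e-1,m_j)$, which does not increase its contribution. Replace $P$ by $P-\sum_{\text{large}}P_j$.

The new data satisfy the hypotheses for $e-1$, with a new constant depending only on $e$ and $K$, and they violate the conclusion. This contradicts the induction hypothesis. ∎

**Proof of Theorem 1.** (1) Suppose that $|S|=P(t)$ and $\partial S<P'(t)$. Write $P(x)=Vx^d+bx^{d-1}+\cdots$. Then
$$s=r(S)=t+\frac b{dV}+O(1/t),\qquad dVs^{d-1}=P'(t)+O(t^{d-3}).$$
Hence $\rho(S)=O(1)$. Lemma 6 gives $Y$ with $T=t+O(1)$.

For each facet $F$ in turn, remove from the current set the $F$-layers of negative depth, in order of decreasing $\varphi_F$. What remains at the end is $S\cap Y$. By Lemma 6, the nonempty removed pieces $A_j$ each have size at most $t^{d-1}$, and their total size is $O(t^{d-1})$. Lemma 4, (8) and (11) give
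$$\partial S\ge\sum_B\sigma_d(|S\cap B|)+\sum_j\sigma_{d-1}(|A_j|).$$
The sizes on the right sum to $P(t)$, and $|S\cap B|\le T^d$ for each of the $V$ cubes. Lemma 7 gives $\partial S\ge P'(t)$, a contradiction.

(2) Let $S=\mathbb Z^d\cap\sum_it_i[0,u_i]$. Since $t_i\ge1$, the set $S+\{0,u_i\}$ is obtained by replacing $t_i$ with $t_i+1$. The polynomial $\mathcal E$ is affine in each variable, so $\partial_iS$ is its $i$th partial derivative at $(t_1,\dots,t_k)$. Thus
$$P(x)=\mathcal E(x+t_1-t,\dots,x+t_k-t)$$
satisfies $|S|=P(t)$ and $\partial S=P'(t)$. Its leading term is $Vx^d$, and its coefficients are integers bounded in terms of $U$ and $K$. Apply part 1.

(3) Apply part 1 to $P=Vx^d$, and use (9) for the upper bound. ∎

## 6. The upper bound in Theorem 2

**Lemma 8.** Let $b,b'$ be among the numbers $a_F$.

1. $\Phi(x)\le\psi_b(x)$ for $0\le x\le b$.
2. $\Phi$ is subadditive. If $d\ge3$, $\eta>0$, $x\in[\eta,b-\eta]$ and $y\in[\eta,b'-\eta]$, then $\psi_b(x)+\psi_{b'}(y)\ge\Phi(x+y)+c\eta^2$.
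3. $\Phi(-q)\le q$ for $q\ge0$. If $d\ge3$ and $0\le q\le K$, then $\Phi(-q)\le q-cq^2$.
4. $W$ is nondecreasing. It is integer-valued if $d=2$. If $d\ge3$, then $W(t+y)-W(t)\ge y\,t^{d-2}$ for $y\ge0$.

*Proof.* The function $\psi_b$ is concave and vanishes at $0$ and $b$. It satisfies $\psi_b'(b)=-1$, and $\psi_b''\le-p/b$ on $(0,b]$.

(1) By concavity, we may assume that $x$ is the smallest or largest member of its class modulo $g$ in $[0,b]$. So $x=y$ or $x=b-y$, with $0\le y<g$. Both $\psi_b(y)=b\psi_1(y/b)$ and $\psi_b(b-y)=b\psi_1(1-y/b)$ are nondecreasing in $b$, again by concavity. Since $b\ge a$ and $g\mid b-a$, the claim follows.

(2) Consider the concave function $v\mapsto\psi_b(x+v)+\psi_{b'}(y-v)$. At each end of its domain, one summand vanishes and has its argument in $g\mathbb Z$. By (1), the function is at least $\Phi(x+y)$ at both ends, and hence everywhere. Taking $b=b'=a$ gives subadditivity. The second claim follows by comparing $v=0$ with $v=\pm\eta$ and using the bound on $\psi_b''$.

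(3) For $0\le q\le a$ we have $\Phi(-q)\le\psi_a(a-q)\le q-pq^2/(2a)$. For larger $q$, split it into $\lceil q/a\rceil$ equal parts and use subadditivity.

(4) By (2) and (3), $\Theta(z)=z+\Phi(z)$ is nondecreasing. Also $\Theta(z)\ge z$, and $\Theta(z)=g\lceil z/g\rceil$ when $d=2$. Now use $W(t)=t^{d-2}\Theta(dVt)$. ∎

Concavity also gives $\Phi(z)=\min\{\psi_a(z),\psi_a(a-g+z)\}$ on $[0,g]$. This shows the Hölder continuity used in (1).

**Proof of the upper bound.** Let $n=Vt^d$, $t'=t+C_0/t$ and $z=dVt'$, where $C_0$ is a large constant. Choose a facet $F_0$ with $a_{F_0}=a$. Choose $x\in[0,a]$ with $\tau:=z-x\in g\mathbb Z$ and $\psi_a(x)=\Phi(z)$.

Every large multiple of $g$ is a nonnegative integer combination of the $a_F$. By (10), we can therefore choose an integer $T=t'+O(1)$ and bounded integers $w_F\ge0$ with
$$dVT-\tau=a+\sum_Fa_Fw_F.$$
Start with $Y(\xi,T)$. For each $F$, remove $w_F$ successive highest occupied $F$-layers. Then remove one more highest occupied $F_0$-layer, and call this last piece $A$.

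All these layers have bounded depth. By Lemma 5(2), each piece removed in direction $F$ has $a_FT^{d-1}+O(T^{d-2})$ points. By (12), its $\partial^F$-boundary is at least $(d-1)a_FT^{d-2}-O(T^{d-3})$.

Let $m=\lfloor(x/a)^{1/(d-1)}T\rfloor-C_1$, where $C_1$ is a large integer constant. If $m\le0$, put $A'=\emptyset$. Otherwise, by Lemma 5(2), we can choose $A'\subset A$ to consist of all points of the layer in a generic translate of $mF_0$. By (9) in dimension $d-1$,
$$|A'|=xT^{d-1}+O(T^{d-2}),\qquad \partial^{F_0}A'\le\big(\Phi(z)+(d-1)x\big)T^{d-2}.$$
Put $A'$ back, and call the resulting set $S$. Then
$$|S|=VT^d-(dVT-z)T^{d-1}+O(T^{d-2})=V(t')^d+O(t^{d-2}).$$
By Lemma 4,
$$\partial S\le dVT^{d-1}-(d-1)(dVT-z)T^{d-2}+\Phi(z)T^{d-2}+O(T^{d-3})=W(t')+O(t^{d-3}).$$

For large $t$ the implied constants do not depend on $C_0$, so we can choose $C_0$ to make $|S|\ge n$. By (E), $\partial^*(n)\le W(t')+O(t^{d-3})$. Lemma 8(4) absorbs the error: by integrality if $d=2$, and by increasing $t'$ by $O(1/t)$ if $d\ge3$. ∎

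## 7. The lower bound in Theorem 2

We first treat sets whose exposed layers are all nearly full. We then reduce to that case by peeling.

**Lemma 9.** Let $H$ be a subset of a box with side lengths $\ell_1,\dots,\ell_d$. Suppose $H$ has density at most $\lambda$ in every slice. Let $N_i$ be the number of lines of the box in direction $i$ that are contained in $H$. Then
$$\sum_i\ell_iN_i\le(d-2+d\lambda)|H|.$$

*Proof.* Use the uniform probability measure on the box. Splitting the functions of each coordinate into constants and functions of mean zero gives the orthogonal Efron–Stein decomposition [8], $h=\mathbf 1_H=\sum_{A\subset[d]}h_A$.

The average of $h$ over coordinate $i$ is $\sum_{A\not\ni i}h_A$, and it equals $1$ on each line counted by $N_i$. Hence
$$\frac{\sum_i\ell_iN_i}{\ell_1\cdots\ell_d}\le\sum_A(d-|A|)\|h_A\|_2^2\le(d-2)\|h\|_2^2+\sum_i\|h_\emptyset+h_{\{i\}}\|_2^2 .$$
The function $h_\emptyset+h_{\{i\}}$ records slice densities. It takes values in $[0,\lambda]$ and has mean $\mathbb Eh$, so its squared norm is at most $\lambda\,\mathbb Eh$. ∎

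**Proposition 10.** Let $s=r(X)$ be large and $D(X)\le Ks^{d-2}$. Suppose that, for every $F$, each exposed $F$-layer contains at least $(a_F-Ks^{-1/2})s^{d-1}$ points of $X$. Then there is $z_0\in[dVs-C/s,\,dVs]$ such that
$$D(X)\ge s^{d-2}\Phi(z_0)-Cs^{d-3}.$$

We fix notation for the proof. Put $\varepsilon=s^{-1/2}$ and $\rho=\rho(X)$, so that $\rho/s=O(\varepsilon)$. Take $Y$ from Lemma 6. By part (c) of that lemma no exposed layer has negative depth, so $X\subset Y$.

Let $J_F$ be the union of the $F$-layers $L$ such that $L\preceq L'$ for some layer $L'$ meeting $X$. Call an $F$-layer *live* if it lies in $J_F\cap J_{\bar F}$. Every layer meeting $X$ is live.

For $h<T$ there are $h+O(1)$ $F$-layers with depth in $(0,h)$, each containing at least $T^{d-1}$ points of $Y$. By Lemma 6(a), $X$ therefore meets an $F$-layer of depth $O(\rho)$. By (13), there is $R$ with $1\le R=O(\rho)$ such that every $J_F$ contains all $F$-layers of depth at least $R$.

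Let $w_F=O(\rho)$ be the number of $F$-layers of positive depth not contained in $J_F$. Define
$$\tau=dVT-\sum_Fa_Fw_F\in g\mathbb Z,\qquad q=\tau-dVs.$$

**Lemma 11.** Every live layer contains $O(\varepsilon s^{d-1})$ points of $Y\setminus X$.

*Proof.* Put $R'=R+\max_{F,i}|\varphi_F(u_i)|$. First consider any $F$-layer $L\subset J_F$ of depth at most $R'$. Write $L=L'-\sum_{u\in U_F^+}m_uu$, with $L'$ exposed and $m_u\ge0$.

Suppose $x\in X$ lies on a good $u$-line, $m\ge0$, and $x-mu$ has $F$-depth at most $R'$. Then $x-mu\in X$. Indeed, the run through $x$ has at least $T/2$ points, while only $O(\rho)$ points of the line have $F$-depth in $(0,R']$.

Subtract the vectors $m_uu$ one at a time. Each subtraction loses only points on lines that are not good, so
$$|X\cap L|\ge|X\cap L'|-O(\rho s^{d-2})\ge a_Fs^{d-1}-O(\varepsilon s^{d-1}).$$
Lemma 5(2) now gives the required bound for $L$.

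It remains to treat a live $F$-layer $L$ whose $F$-depth and $\bar F$-depth both exceed $R'$. Let $Y^\circ$ be the set of lattice points all of whose depths exceed $R'$. The other facets are not parallel to $L$, so $|L\cap(Y\setminus Y^\circ)|=O(\rho s^{d-2})$.

Fix $u\in U_F^+$. For $x\in L\cap Y^\circ$, let $x^\pm$ be the first point of $x\pm u,\ x\pm2u,\dots$ outside $Y^\circ$. Then $x^\pm\in Y$, and $x^\pm$ has $G$-depth in $(R,R']$ for some facet $G$. So these points lie in boundedly many layers, all covered by the first case.

The maps $x\mapsto x^\pm$ are injective on $L\cap Y^\circ$. Hence, for all but $O(\varepsilon s^{d-1})$ choices of $x$, both $x^+$ and $x^-$ belong to $X$ and their line is good. In that case $x\in X$. ∎

**Lemma 12.** $q\ge-C/s$.

*Proof.* The set $J_F$ is invariant under $\Lambda_F$ and closed under subtracting members of $U_F^+$. By (3), $f_{J_F}=\chi_F\circ\varphi_F$ for a continuous nonincreasing function $\chi_F$, which equals $1$ near $-\infty$ and $0$ near $+\infty$.

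Put $\eta_F(\theta)=\sup\{y:\chi_F(y)>\theta\}$. Since $f_X\le f_{J_F}$, the set $\{f_X>\theta\}$ lies in the polytope $\bigcap_F\{\varphi_F\le\eta_F(\theta)\}$. The volume $\mu(\theta)$ of this set is positive by (5). By (B),
$$\sum_Fa_F\eta_F(\theta)\ge dV^{1-1/d}\mu(\theta)^{1/d}.$$
Integrating and using (6) gives
$$\sum_Fa_F\int_0^1\eta_F\ge dVs-C/s.$$

We show that the left side equals $\tau$. Since $J_F\cup J_{\bar F}=\mathbb Z^d$, we have $f_{J_F}+f_{J_{\bar F}}-1=f_{J_F\cap J_{\bar F}}$. The map $\varphi_F$ sends Lebesgue measure on $\mathbb R^d/\Lambda_F$ to Lebesgue measure on $\mathbb R$. Therefore
$$\int_0^1(\eta_F+\eta_{\bar F})=\int_{\mathbb R}\big(\chi_F(y)+\chi_{\bar F}(-y)-1\big)\,dy=\int_{\mathbb R^d/\Lambda_F}f_{J_F\cap J_{\bar F}}.$$
The last integral is the number of live $F$-layers.

As $\xi$ is generic, exactly $T(h_F+h_{\bar F})$ layers have positive depth with respect to both $F$ and $\bar F$. Of these, all but $w_F+w_{\bar F}$ are live, and no other layer is live. Multiply by $a_F$, sum over pairs of opposite facets, and use (10). ∎

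**Proof of Proposition 10.** From each cube $B$, delete the slices lying in layers that are not live. This leaves a product set $B'\supset X\cap B$ with side lengths $\ell_{B,j}=s+x_{B,j}$, where $x_{B,j}=O(\rho)$. By Lemma 5(1), exactly $\sum_Fa_Fw_F$ slices are deleted in total. So
$$\sum_{B,j}\ell_{B,j}=\tau,\qquad \sum_{B,j}x_{B,j}=q.$$

Let $H_B=B'\setminus X$, and let $\mathsf e_m$ denote the $m$th elementary symmetric polynomial. By Lemmas 9 and 11,
$$\sigma(X\cap B)\ge\mathsf e_{d-1}(\ell_B)-(d-2+C\varepsilon)\frac{|H_B|}s,\qquad |H_B|=\mathsf e_d(\ell_B)-|X\cap B|.$$
In the following expansion the quadratic term cancels:
$$\mathsf e_{d-1}(\ell_B)-\frac{d-2}s\mathsf e_d(\ell_B)=\sum_{m=0}^d(2-m)s^{d-1-m}\mathsf e_m(x_B)=2s^{d-1}+s^{d-2}\mathsf e_1(x_B)+O(\rho^3s^{d-4}).$$
Also $\sum_B|H_B|=qs^{d-1}+O(\rho^2s^{d-2})$.

Put $\delta=D(X)/s^{d-2}$, so that $\rho^2/s=\delta_++1/s$. Summing over the $V$ cubes and using (8) gives
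$$\delta\ge q-C\varepsilon\big(|q|+\delta_++1/s\big).$$
Both $q$ and $\delta$ are at least $-C/s$, by Lemma 12 and (7). Hence
$$\delta\ge(1-C\varepsilon)q_+-C/s.\tag{14}$$
Since $\delta\le K$, it follows that $q_+=O(1)$.

If $d\ge3$, use $C\varepsilon q_+\le cq_+^2+O(1/s)$ and Lemma 8(3). This gives
$$\delta\ge\Phi(-q_+)-C/s.\tag{15}$$
If $d=2$, then (14) gives $\partial X\ge\tau-o(1)$. Both $\partial X$ and $\tau$ are integers, so $\partial X\ge\tau$, that is, $\delta\ge q$. Again (15) follows from Lemma 8(3).

Take $z_0=\tau-q_+$. Then $\Phi(z_0)=\Phi(-q_+)$, and $z_0\in[dVs-C/s,\,dVs]$ by Lemma 12. ∎

**Proof of the lower bound in Theorem 2.** Let $S$ be optimal with $r(S)=t$ large. The upper bound gives $D(S)\le Ct^{d-2}$. Put $\eta=Mt^{-1/2}$, where the constant $M\ge1$ is chosen below. We take $t$ large in terms of $M$.

*The peeling process.* Start with $X=S$. A *step* removes the intersection $A$ of $X$ with an exposed $F$-layer, provided that $r(X)\ge t/2$ and
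$$\Delta:=dV\big(r(X)-r(X\setminus A)\big)\le a_F-\eta.$$
Perform steps for as long as possible.

Consider one step. Put $y=|A|$, and define $\bar r$ by $y=\Delta\bar r^{\,d-1}$. Then $\bar r^{\,d-1}$ is the mean of $x^{d-1}$ over $[r(X\setminus A),r(X)]$. By the power mean inequality, the step decreases $dVr(X)^{d-1}$ by at most $(d-1)\Delta\bar r^{\,d-2}$.

With $y'$ as in (12), put $\Delta'=y'/\bar r^{\,d-1}\le\Delta$. By Lemma 4 and (12),
$$D(X)-D(X\setminus A)\ \ge\ \partial^FA-(d-1)\Delta\bar r^{\,d-2}\ \ge\ \bar r^{\,d-2}\big(\psi_{a_F}(\Delta')-(d-1)(\Delta-\Delta')\big).\tag{16}$$

Call the step *small* if $\Delta\le2^{1-d}$, and *large* otherwise.

- For a small step, $\Delta\le\frac12\Delta^p$. By (11) and the first inequality in (16), $D$ decreases by at least $\frac12y^p\ge c\Delta t^{d-2}$. Also $\Delta-\Delta'=O(y^pt^{1-d})$.
- For a large step, $\Delta-\Delta'=O(t^{-2})$, so $\Delta'\in[2^{-d},a_F-\eta]$. By (16), $D$ decreases by at least $c\eta t^{d-2}$.

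By (7), the total decrease of $D$ is $O(t^{d-2})$. Let $N$ be the number of large steps. From now on let $X$ be the final set, and put $s=r(X)$. We obtain
$$N=O(\sqrt t),\qquad t-s=\frac1{dV}\sum\Delta=O(N+1),\qquad \sum(\Delta-\Delta')=O(1/t).\tag{17}$$
The constants in (17) are independent of $M$.

*The final set.* By (17), $s>t/2$. So the process stopped because every exposed $F$-layer has $\Delta>a_F-\eta$. Each such layer therefore contains at least $(a_F-\eta)s^{d-1}-O(s^{d-2})$ points of $X$. Also $D(X)\le D(S)$. Thus Proposition 10 applies to $X$ and supplies $z_0$.

Summing (16) over all steps, and using $\bar r\ge s$, gives
$$D(S)\ge s^{d-2}\Big(\Phi(z_0)+\sum\psi_{a_F}(\Delta')\Big)-O_M(t^{d-3}).\tag{18}$$
Put $z'=z_0+\sum\Delta'$. By (17), $dVt-O_M(1/t)\le z'\le dVt$. We claim that
$$D(S)\ge t^{d-2}\Phi(z')-O_M(t^{d-3}).\tag{19}$$

If $d=2$, this follows at once from (18) and Lemma 8(1),(2).

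If $d\ge3$, group the large steps in pairs and use the strict form of Lemma 8(2). The bracket in (18) is then at least $\Phi(z')+c\lfloor N/2\rfloor M^2/t$. Since $\Phi$ is bounded, (17) gives
$$D(S)\ge t^{d-2}\Phi(z')+t^{d-3}\big(c'M^2\lfloor N/2\rfloor-C'(N+1)\big)-O_M(t^{d-3}),$$
with $c',C'$ independent of $M$. Choosing $M$ with $c'M^2\ge2C'$ proves (19).

Finally put $t'=z'/(dV)$, so that $t-O(1/t)\le t'\le t$. By (19), $\partial S\ge W(t')-O(t^{d-3})$. Lemma 8(4) absorbs the error as before, and so $\partial S\ge W(t-C/t)$. ∎

**Remark 13 (sharpness).** Let $d\ge3$ and let $U$ be the standard basis, so that $V=a=g=1$. For a large integer $T$ take
$$n=\lfloor(T+1/d)^d\rfloor=(T+1)T^{d-1}+R,$$
where $R$ has order $T^{d-2}$. By (2) and (D),
$$\partial^*(n)\ge dT^{d-1}+(d-1)T^{d-2}+cT^{(d-2)p}.$$
On the other hand,
$$W(n^{1/d})\le W(T+1/d)=dT^{d-1}+(d-1)T^{d-2}+O(T^{d-3}).$$
Since $(d-2)p=d-2-p$, the error term in (1) is attained. It follows that $C/t$ in Theorem 2 cannot in general be replaced by $o(1/t)$.
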